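# Smoothing Minkowski sums by rotation: two sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghomi asked whether the loss of smoothness in a Minkowski sum of convex bodies can be avoided by rotating one summand. We answer this in every dimension and every Hölder class. Let $A,B\subset\mathbb R^n$ be $C^{k,\alpha}$ convex bodies, with $k\ge2$ and $n\ge3$. If $k+\alpha\ge n+1$, then $RA+B$ is $C^{k,\alpha}$ for an open set of rotations $R$ of full measure. If $k+\alpha\ge n$, then $RA+B$ is $C^2$ for almost every $R$. Below either threshold, there are strictly convex bodies for which the corresponding conclusion fails for every rotation. In the plane, almost every rotation preserves smoothness. These results answer a question of Belegradek and Jiang and show that their main theorem is incorrect.

## 1. Introduction

A convex body is $C^{k,\alpha}$ if its boundary is a $C^{k,\alpha}$ hypersurface. Here $0\le\alpha\le1$ and $C^{k,0}=C^k$.

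### Previous results

Minkowski addition preserves the classes $C^{1,\alpha}$ (Krantz and Parks [KP]), but it can destroy higher regularity.

- In the plane it preserves $C^k$ for $k\le4$, but a sum of two $C^\infty$ bodies need not be $C^5$ (Boman [B1]). A sum of two analytic plane bodies is $C^{6,2/3}$, and this is sharp (Kiselman [K2]).
- For $n\ge3$, a sum of two $C^\infty$ bodies need not be $C^2$ [K1, B2].
- There is no loss where one summand has nonzero Gauss curvature. This is [BJ, Theorem 1.1], which extends results in [B2, G, KP].

Ghomi asked whether rotating a summand helps. In the formulation of Belegradek and Jiang [BJ]: given $C^{k,\alpha}$ bodies $A,B$, is there $R\in SO(n)$ such that $RA+B$ is $C^{k,\alpha}$?

They proved that a generic rotation works if, for one of the bodies, the zero set of the Gauss curvature has countable spherical image. Their main theorem [BJ, Theorem 1.4] asserts that for certain $C^\infty$ plane bodies a generic rotation gives a sum that is not $C^5$. They asked [BJ, Question 1.5] whether there are $C^\infty$ bodies in $\mathbb R^n$ for which no rotation gives a $C^\infty$ sum.

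### New results

Throughout, $d=n-1$, $N=\dim SO(n)$, $k\ge2$ and $s=k+\alpha$.

**Theorem 1.** *Let $n\ge2$, and let $A,B\subset\mathbb R^n$ be $C^{k,\alpha}$ convex bodies with $s\ge n+1$. There is a compact null set $\mathcal E\subset SO(n)$ such that $RA+B$ is $C^{k,\alpha}$ for all $R\notin\mathcal E$. More precisely,*
$$\mathcal H^{\,N-1+n/(s-1)}(\mathcal E)=0 .$$
*The same conclusion holds for the classes $C^\infty$ and $C^\omega$, with $\dim_H\mathcal E\le N-1$.*

**Theorem 2.** *Let $n\ge3$, and let $A,B\subset\mathbb R^n$ be $C^{n-1,1}$ convex bodies. Then $RA+B$ is $C^2$ for all $R$ outside a $\sigma$-compact null set.*

**Theorem 3.** *Let $n\ge3$ and $s<n+1$. There are strictly convex $C^{k,\alpha}$ bodies $A,B\subset\mathbb R^n$ such that, for every $R\in SO(n)$:*

*(a) if $s<n$, then $RA+B$ is not $C^2$;*

*(b) if $s\ge n$, then $RA+B$ is not $C^{k,\alpha}$.*

For $n\ge3$ the results are summarized below. The entry $C^{1,1}$ is from [KP].

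| Summands | Regularity for almost every $R$ | What can fail for every $R$ |
|---|---|---|
| $s<n$ | $C^{1,1}$ | $C^2$ |
| $n\le s<n+1$ | $C^2$ | $C^{k,\alpha}$ |
| $s\ge n+1$ | $C^{k,\alpha}$ | no loss |

In the plane, no rotation is needed when $s<3$ (Lemma 4(c)). Hence:

**Corollary.** *Ghomi's question has a positive answer for all pairs of $C^{k,\alpha}$ convex bodies in $\mathbb R^n$, $k\ge2$, if and only if $n=2$ or $k+\alpha\ge n+1$. The answer to [BJ, Question 1.5] is no in every dimension.*

### The conflict with [BJ, Theorem 1.4]

Theorem 1 contradicts that theorem, so we give an independent elementary check.

The curvature of a $C^\infty$ convex curve is nonnegative, so it is $O(t^2)$ at distance $t$ from a zero. Cut the curve into $m$ equal arcs. The normals at points of zero curvature then lie in $m$ arcs of length $O(m^{-3})$. The rotations carrying such a normal of $A$ to such a normal of $B$ therefore form a compact set of measure $O(m^2m^{-3})$ for every $m$. This set is null, and every other rotation gives a $C^\infty$ sum by [BJ, Theorem 1.1].

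The error is in [BJ, Section 5], where the Cantor set of these normals is taken to have dissection ratios at least $1/3$. That set has measure zero, and the construction in [BJ, Lemma 4.4] makes its gaps decay faster than any geometric sequence. These requirements are incompatible.

### Method

Theorem 1 is a parametric transversality argument in the manner of Thom. Theorem 2 rests on the fact that a loss of $C^2$ regularity requires a further degeneracy, which saves one derivative. Theorem 3 uses Cantor sets of critical values, in the spirit of Whitney's example [W], to force a tangency in every relative position.

## 2. A local criterion

Let $A,B$ be $C^2$ convex bodies with Gauss maps $\nu_A,\nu_B$. Put $\mathcal N_A(a)=\ker d\nu_A(a)\subset T_a\partial A$.

Call $(a,b)\in\partial A\times\partial B$ *matched* if $\nu_A(a)=\nu_B(b)$. The boundary of $A+B$ consists of the sums of matched pairs, and it is $C^1$. Call a matched pair

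- *transversal* if $\mathcal N_A(a)\cap\mathcal N_B(b)=0$;
- *spanning* if $\mathcal N_A(a)+\mathcal N_B(b)$ is the whole tangent space.

Choose any direction as vertical. Write the upper boundaries of $A$, $B$, $A+B$ as the graphs of $-f,-g,-h$, where $f,g,h$ are convex functions on open subsets of $\mathbb R^d$. Then
$$h(x+y)\le f(x)+g(y).\tag{1}$$
Equality holds exactly for matched pairs, that is, when $\nabla f(x)=\nabla g(y)$. In that case $\nabla h(x+y)=\nabla f(x)$. Vertical projection identifies $\mathcal N_A,\mathcal N_B$ with $\ker D^2f,\ker D^2g$.

If $(x,y)$ is matched and $\nabla h$ is differentiable at $x+y$, then (1) gives
$$0\le D^2h(x+y)\le D^2f(x),\qquad D^2h(x+y)\le D^2g(y).\tag{2}$$

**Lemma 4.** *Let $A,B$ be $C^{k,\alpha}$.*

*(a) If every matched pair is transversal, then $A+B$ is $C^{k,\alpha}$. The same holds for $C^\infty$ and $C^\omega$.*

*(b) If every matched pair is transversal or spanning, then $A+B$ is $C^2$.*

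*(c) If $n=2$ and $k=2$, then $A+B$ is $C^{2,\alpha}$.*

*Proof.* (a) This argument is known; see [BJ, Section 2]. At a transversal pair, $D^2f+D^2g$ is positive definite. The implicit function theorem solves $\nabla f(x)=\nabla g(X-x)$ locally by a $C^{k-1,\alpha}$ map $x=x(X)$. So $\nabla h(X)=\nabla f(x(X))$ is $C^{k-1,\alpha}$. The smooth and analytic cases are identical.

(b) If $X$ is the sum of a transversal pair, then $h$ is $C^2$ near $X$ by the proof of (a). Otherwise every matched pair $(x,y)$ with sum $X$ is spanning. Fix one. Split $v\in\mathbb R^d$ linearly as $v_1+v_2$, with $v_1\in\ker D^2f(x)$ and $v_2\in\ker D^2g(y)$. By (1),
$$0\le h(X+v)-h(X)-\langle\nabla h(X),v\rangle=o(|v|^2).$$
Convexity then gives $\nabla h(X+v)-\nabla h(X)=o(|v|)$. Thus $D^2h$ exists everywhere and vanishes at these points $X$.

To prove continuity at such an $X$, let $X_i\to X$ and write $X_i=x_i+y_i$ with matched pairs. Along a subsequence, the pairs converge to a matched pair $(x,y)$ with sum $X$. By (2), the matrices $D^2h(X_i)$ are bounded along this subsequence, and every limit $H$ satisfies $0\le H\le D^2f(x)$ and $H\le D^2g(y)$. Since $(x,y)$ is spanning, $H=0$.

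(c) In the plane the hypothesis of (b) always holds. The proofs above give
$$h''=\frac{f''g''}{f''+g''}$$
at matched pairs, with $0/0=0$. This is a Lipschitz function of $(f'',g'')\in[0,\infty)^2$.

Let $X<X'$. If $h'(X)=h'(X')$, then $h''$ vanishes at both points. Otherwise the corresponding matched pairs satisfy $x<x'$ and $y<y'$, so both increments are at most $X'-X$. Hence $h''$ inherits the Hölder continuity of $f''$ and $g''$. ∎

## 3. Almost every rotation

We use Moreira's form [M] of the Morse–Sard theorem, which includes the endpoint result of Bates [Ba].

**(MS)** *Let $F$ be a $C^{l,\alpha}$ map from an open subset of $\mathbb R^p$ to $\mathbb R^q$, with $l\ge1$ and $0\le\alpha\le1$. For an integer $0\le r<\min(p,q)$, the image of $\{\operatorname{rank}DF\le r\}$ has zero Hausdorff measure in dimension $r+(p-r)/(l+\alpha)$.*

Take local parametrizations $a(x)$, $b(y)$ of the two boundaries. Choose $C^{k-1,\alpha}$ frames $P_A(x),P_B(y)\in SO(n)$ whose last columns are the outer normals. The rotations $R$ with $R\nu_A(a(x))=\nu_B(b(y))$ are exactly
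$$F(x,y,S)=P_B(y)\,S\,P_A(x)^{-1},\qquad S\in SO(d).$$
The map $F$ is $C^{k-1,\alpha}$, and its domain has dimension $2d+\dim SO(d)=N+d$. Finitely many such maps account for all matched pairs of $RA$ and $B$, for all $R$.

**Lemma 5.** *If $R=F(x,y,S)$ and the pair $(Ra(x),b(y))$ is not transversal, then $(x,y,S)$ is a critical point of $F$.*

*Proof.* Let $u$ be the common normal, and take $0\ne v\in R\mathcal N_A(a)\cap\mathcal N_B(b)$. Differentiating $R\nu_A(a)=\nu_B(b)$ along any curve through $(x,y,S)$ gives
$$\dot RR^{-1}u=d\nu_B(\dot b)-R\,d\nu_A(\dot a).$$
Shape operators are self-adjoint, so the right side is orthogonal to $v$. Since $v\perp u$, this is a nontrivial linear condition on the skew matrix $\dot RR^{-1}$. ∎

**Proof of Theorem 1.** Let $\mathcal E$ be the set of $R$ for which $RA$ and $B$ have a non-transversal matched pair. It is compact, because the unit tangent bundles are compact and the shape operators are continuous. Lemma 5 and (MS), with $r=N-1$, give $\mathcal H^{N-1+n/(s-1)}(\mathcal E)=0$. This exponent is at most $N$ when $s\ge n+1$, so $\mathcal E$ is null. Outside $\mathcal E$, apply Lemma 4(a). In the smooth and analytic cases, the measure estimate holds for every finite $s\ge n+1$. ∎

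For Theorem 2 we need a variant of Sard's theorem.

**Lemma 6.** *Let $d\ge2$, and let $F$ be a $C^{d-1,1}$ map from an open subset of $\mathbb R^{N+d}$ to $\mathbb R^N$. Let $Z$ be a $\sigma$-compact set of critical points, covered by countably many Lipschitz images of subsets of $\mathbb R^{N+d-1}$. Then $F(Z)$ is null.*

*Proof.* We use two known facts.

1. The critical set of a real-valued $C^{d-1,1}$ function $\phi$ is a countable union of sets $Z_i$ on which $|\phi(x)-\phi(y)|\le C_i|x-y|^d$. Indeed, apply the Morse–Norton vanishing lemma ([N], [FFR, §2.4]) to the partial derivatives of $\phi$. It gives compact $C^1$ discs $D_i\supset Z_i$ with $|\nabla\phi(x)|\le C_i|x-y|^{d-1}$ for $x\in D_i$, $y\in Z_i$. Now integrate along $D_i$.
2. Ferry's lemma [FFR, Appendix A]: if $E\subset\mathbb R^d$, $d\ge2$, and $\psi:E\to\mathbb R$ satisfies $|\psi(x)-\psi(y)|\le C|x-y|^d$, then $\psi(E)$ is null.

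The points of rank at most $N-2$ have null image by (MS), because $N-2+(d+2)/d\le N$.

Near a point of rank $N-1$, choose $C^{d-1,1}$ coordinates in which
$$F(w,x)=(w,\phi_w(x)),\qquad w\in\mathbb R^{N-1},\ x\in\mathbb R^{d+1}.$$
The slice $Z_w$ consists of critical points of $\phi_w$. By the slicing theorem for rectifiable sets [F, 3.2.22], for almost every $w$ it is covered by an $\mathcal H^d$-null set and countably many Lipschitz images of subsets of $\mathbb R^d$. The first part has null image under $\phi_w$ by fact 1. The other parts have null image by facts 1 and 2. Fubini's theorem, applied to the $\sigma$-compact image of $Z$, finishes the proof. ∎

**Proof of Theorem 2.** Now $F$ is $C^{d-1,1}$. Define subspaces of $\mathbb R^d$ by
$$V(x)=P_A(x)^{-1}\mathcal N_A(a(x)),\qquad W(y)=P_B(y)^{-1}\mathcal N_B(b(y)).$$
The matched pairs that are neither transversal nor spanning correspond to
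$$Z=\bigl\{(x,y,S):\ \dim(SV(x)\cap W(y))>\max(0,\ \dim V(x)+\dim W(y)-d)\bigr\}.$$
By Lemma 5, $Z$ consists of critical points.

Partition the $(x,y)$-domain into the finitely many locally closed sets on which $\dim V$ and $\dim W$ are constant. Over each of them $Z$ is relatively closed, so $Z$ is $\sigma$-compact.

The shape operators are Lipschitz because $n\ge3$. So $V$ and $W$ are locally Lipschitz on each piece. There we can write locally $V=O_1V_0$ and $W=O_2W_0$, with $V_0,W_0$ fixed and $O_1,O_2$ Lipschitz maps into $SO(d)$. This part of $Z$ consists of the points
$$(x,y,O_2S_0O_1^{-1}),\qquad S_0\in\Sigma,$$
where $\Sigma$ is the set of $S_0$ for which $S_0V_0$ and $W_0$ are not in general position.

The set $\Sigma$ is a proper algebraic subset of the connected group $SO(d)$, hence a finite union of submanifolds of positive codimension. Lemma 6 shows that the $\sigma$-compact set $F(Z)$ is null. Outside the finitely many sets $F(Z)$, apply Lemma 4(b). ∎

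## 4. Bodies for which every rotation fails

We now prove Theorem 3. The body $B$ will be a body of revolution with a Cantor set of latitudes along which its meridians have zero curvature. The body $A$ will contain many circles along which its curvature has rank one. In every relative position, the spherical images of these two families will be tangent, or very nearly so. The curvature of the sum is bounded below at such a tangency, but vanishes at nearby crossings.

Put $m=n-1$ in case (a), and $m=n$ in case (b). In both cases $1\le s-1<m$. For an integer $L$, define $M,\beta,\lambda$ by
$$M=3nL,\qquad \beta=L^{-m}=\tfrac23\lambda^{s-1}.\tag{3}$$
Then $\lambda=o(1/L)$ as $L\to\infty$. Fix $L\ge2n+1$ so large that $2^{n-1}\lambda<1/M$. Note that $\beta<\lambda$. Fix a non-integer $\sigma\in(s-1,n)$ with $\beta\le\lambda^\sigma$.

For non-integer $\tau$, write $C^\tau$ for the corresponding Hölder class. Both bodies will be $C^{\sigma+1}$, and hence $C^{k,\alpha}$.

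### 4.1. Cantor functions

We use the following observation twice.

**Bump principle.** *Let $\chi\in C_c^\infty$, and let $\tau>0$ be a non-integer. Suppose the functions $c_i\chi((x-x_i)/w_i)$ have supports with disjoint interiors, $w_i\to0$, and $|c_i|\le Cw_i^\tau$. Then their sum is $C^\tau$.*

Indeed, the series converges in $C^{\lfloor\tau\rfloor}$, its terms have uniformly bounded $C^\tau$ seminorms, and a difference of derivatives at two points involves at most two terms.

For $0<\mu<1/M$ put
$$K_\mu=\Bigl\{\sum_{j\ge0}a_j\mu^j:\ a_j\in\{0,\dots,M-1\}\Bigr\},\qquad I_\mu=\operatorname{conv}K_\mu .$$
Fixing the first $j$ digits determines an *interval of generation $j$*, which is a translate of $\mu^jI_\mu$. It consists of $M$ intervals of generation $j+1$ and $M-1$ *gaps of generation $j$*. Each such gap has length $\mu^j(1-M\mu)/(1-\mu)$.

Fix a smooth function $\psi:\mathbb R\to\mathbb R$ with $\psi(0)=0$ and $\psi(t+1)=\psi(t)+1$, such that $\psi'$ vanishes to infinite order on $\mathbb Z$ and is positive elsewhere. For an integer $T\ge1$, define an increasing homeomorphism $q_{\mu,T}:I_\mu\to I_\beta$ as follows.

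- It sends $\sum a_j\mu^j$ to $\sum a_j\beta^j$.
- On each gap of generation $j$, it is an affinely rescaled copy of $\psi|_{[0,T^j]}$.

Each gap of generation $j$ is thus divided into $T^j$ open *steps*. A step has length $\asymp(\mu/T)^j$, and its image has length $\asymp(\beta/T)^j$.

Since $K_\beta$ is null, $q_{\mu,T}$ is the integral of the sum of its derivatives on the steps. By the bump principle, it is $C^\sigma$ whenever $\beta/T\le(\mu/T)^\sigma$. Its derivative then vanishes off the steps, and it remains $C^\sigma$ when extended by constants. As $\sigma<n$, this applies to both
$$q_A=q_{\lambda,1}\qquad\text{and}\qquad q_B=q_{2^{n-1}\lambda,\,2^n}.$$
For $q_B$, a step of generation $j$ has
$$\text{length}\asymp(\lambda/2)^j,\qquad \text{image length}\asymp(2^{-n}\beta)^j.\tag{4}$$

Let $0<\delta<1/2$, to be fixed in §4.2, and put $\delta_l=\delta L^{-l}$. Thus $\delta_m=\delta\beta$. The next lemma says that $m$ copies of $K_\beta$ suffice to solve one nonlinear equation.

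**Lemma 7.** *Let $\Phi:I_\beta^{m-1}\to[1,n]$. Suppose that increasing its $i$-th variable by $t$ always increases $\Phi$ by an amount in $[\delta_it,\,2n\delta_it]$. Then there are an integer $p$ with $1\le p\delta\le n+1$, and points $z_1,\dots,z_m\in K_\beta$ with all digits in $\{1,\dots,M-2\}$, such that*
$$\Phi(z_1,\dots,z_{m-1})=p\delta-\delta_mz_m .$$

*Proof.* Put $\Psi=\Phi+\delta_mz_m$, and choose $p$ with $p\delta-\Psi(0)\in[\delta,2\delta)$. Start with all digits zero. At stage $l=mj+i$, where $j\ge0$ and $1\le i\le m$, we choose the digit $a_j$ of $z_i$. Each unit increase of this digit lowers the residual $p\delta-\Psi$ by an amount in $[\delta_l,2n\delta_l]$.

Suppose the residual lies in $[\delta_{l-1},(2n+1)\delta_{l-1}]$ before stage $l$. Choose the largest digit that leaves it at least $\delta_l$. The digit $1$ is admissible because $L\ge2n+1$. The digit $M-1$ is not, because $M-1>(2n+1)L$. By maximality, the new residual lies in $[\delta_l,(2n+1)\delta_l]$. So the residual tends to zero, and continuity of $\Phi$ finishes the proof. ∎

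### 4.2. Reduction to finitely many patches

Write $\mathbb R^n=\mathbb R^d\times\mathbb R$. For a unit vector $e$ and $\xi\in\mathbb R^d$, put
$$\Lambda_e(\xi)=\tan\angle\bigl((\xi,1),e\bigr).$$
For $e_*=(-1,\dots,-1,1)/\sqrt n$, one computes $\Lambda_{e_*}(0)=\sqrt d$ and $\partial_i\Lambda_{e_*}(0)=n/\sqrt d$. Both numbers lie in $(1,n)$. So there are an open spherical cap $\Omega\ni e_*$ and $\eta\in(0,1)$ such that, for $e\in\Omega$ and $|\xi|\le\eta$, the angle is acute, $\Lambda_e$ is analytic, and
$$1\le\Lambda_e\le n,\qquad 1\le\partial_i\Lambda_e\le n\quad(1\le i\le d).\tag{5}$$

Choose rotations $O_1,\dots,O_J$ such that the caps $O_l\Omega$ cover the sphere. After a small perturbation, the vectors $u_l=O_l(0,\dots,0,1)$ are distinct. Decrease $\eta$ so that $\langle u_l,u_{l'}\rangle<1-\eta$ for $l\ne l'$.

**Lemma 8.** *Let $f:\mathbb R^d\to\mathbb R$ be strictly convex and of class $C^{\sigma+1}$ or $C^\infty$, and let $D$ be a ball. There is a strictly convex body $Y$ of the same class whose upper boundary contains a translate of the graph of $-f|_D$. If $f$ is $\eta$-Lipschitz, one can instead arrange that every $O_l^{-1}Y$ has this property.*

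*Proof.* We prove the second statement. The first is the same argument with a single patch.

Choose a smooth function $\theta$ with $\theta=0$ on $(-\infty,-1]$, $\theta''>0$ on $(-1,\infty)$, and $\theta(0)=1$. For large $\rho$ put
$$F_0(w)=|w|^2-4\rho^2,\qquad F_l(O_l(x,z))=z+f(x)-\rho,\qquad Y=\Bigl\{\sum_{l=0}^J\theta\circ F_l\le1\Bigr\}.$$
The sum is convex and vanishes at the origin. So $Y$ is a convex body bounded by a regular level set.

Within bounded distance of $\rho u_l$ we have $F_0\to-\infty$ as $\rho\to\infty$. For $l'\ne0,l$ we also have
$$F_{l'}\le\rho(\langle u_l,u_{l'}\rangle+\eta-1)+O(1)\to-\infty.$$
For large $\rho$, the body therefore coincides there with $\{F_l\le0\}$, as required.

If $\partial Y$ contained a segment, every $\theta\circ F_l$ would be affine on it. One of them is positive on a subsegment, and there $\theta''>0$ forces $F_l$ to be constant. But no level set of any $F_l$ contains a segment. ∎

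Choose a bounded, odd, strictly increasing function $Q_A\in C^\sigma(\mathbb R)$, linear near $0$, with
$$Q_A(1+t)=1+q_A(t)\qquad(t\in I_\lambda).$$
Let $\varphi_A$ be a primitive of $Q_A$. Now fix $\delta$ so small that $\sum_{i=1}^d\delta_i\sup|Q_A|\le\eta$.

In each of the two cases we will construct an $\eta$-Lipschitz function $f$. The body $A$ is then given by the second statement of Lemma 8, with $D$ large enough to contain all the points used in its interior.

### 4.3. The body $B$ and a curvature test

Since $M\beta<1$, the interval $p\delta-\delta_mI_\beta$ lies in $((p-1)\delta,p\delta]$. So we can choose an odd increasing $C^\sigma$ bijection $Q_B$ of $\mathbb R$, linear near $0$, with the following property. For each integer $p$ with $1\le p\delta\le n+1$, there is $t_p$ such that
$$Q_B(t_p-t)=p\delta-\delta_mq_B(t)\tag{6}$$
for all $t$ in the domain of $q_B$.

Call $Q_B(t)$ a *flat value* if $Q_B'(t)=0$. For these $p$, all points of $p\delta-\delta_mK_\beta$ are flat values.

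Let $\varphi_B$ be a primitive of $Q_B$. Obtain $B$ from the first statement of Lemma 8, applied to $y\mapsto\varphi_B(|y|)$ on the ball $\{Q_B(|y|)\le n+2\}$.

Now fix any $R\in SO(n)$. The body $RA+B$ is congruent to $A+R^{-1}B$, and the axis of $R^{-1}B$ lies in some $O_l\Omega$. After applying $O_l^{-1}$, translating and renaming, we may assume that:

- the upper boundary of $A$ over $D$ is the graph of $-f$;
- $B$ has axis $e\in\Omega$.

Write $\Lambda=\Lambda_e$, and let $g,h$ be as in Section 2. For $|\xi|\le\eta$, the point of $\partial B$ with outer normal $(\xi,1)$ is
$$b(\xi)=t\omega-\varphi_B(t)e,\qquad Q_B(t)=\Lambda(\xi).\tag{7}$$
Here $\omega=\omega(\xi)$ is the unit vector along the component of $(\xi,1)$ orthogonal to $e$. It is a smooth function of $\xi$.

Let $y(\xi)$ be the horizontal part of $b(\xi)$. Put
$$X(x)=x+y(\nabla f(x)),\qquad \ell(x)=\Lambda(\nabla f(x)).$$
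Then $X$ is continuous and $\nabla h(X(x))=\nabla f(x)$.

For $\kappa>0$, a *$\kappa$-circle* of $f$ is a round circle $\Gamma$, parallel to the $(x_{d-1},x_d)$-plane, along which $D^2f=\kappa\,\mathbf t\otimes\mathbf t$. Here $\mathbf t$ is the unit tangent of $\Gamma$. On such a circle, $\nabla f(x)=\kappa x+\text{const}$.

**Lemma 9.** *Suppose $h$ is $C^2$. Let $\Gamma$ be a $\kappa$-circle, and let $x_0\in\Gamma$.*

*(i) If $x_0$ is a critical point of $\ell|_\Gamma$, then $\|D^2h(X(x_0))\|\ge(\kappa^{-1}+C)^{-1}$, with $C$ independent of $\Gamma$.*

*(ii) If $x_0$ is not a critical point of $\ell|_\Gamma$ and $\ell(x_0)$ is a flat value, then $D^2h(X(x_0))=0$.*

*Proof.* (i) Let $x_1\to x_0$ along $\Gamma$. Put $\xi_i=\nabla f(x_i)$, use subscripts for the associated quantities in (7), and write $\Delta$ for increments. We have
$$\langle\Delta\xi,\Delta y\rangle=\langle(\xi_1,1),b_1-b_0\rangle+\langle(\xi_0,1),b_0-b_1\rangle .$$
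Both terms are nonnegative by convexity of $B$. Also $(\xi_i,1)$ is a multiple of $\Lambda_i\omega_i+e$ by a factor in $(0,2)$. Hence
$$\langle\Delta\xi,\Delta y\rangle\le2\langle\Delta(\Lambda\omega),\Delta(t\omega)\rangle=2\,\Delta\Lambda\,\Delta t+(\Lambda_1t_0+\Lambda_0t_1)|\Delta\omega|^2 .$$
Since $x_0$ is critical, $\Delta\Lambda=O(|\Delta\xi|^2)$. Also $\Delta t\to0$. So the right side is at most $(C+o(1))|\Delta\xi|^2$. As $\Delta x=\kappa^{-1}\Delta\xi$, we get
$$\langle\Delta\xi,\Delta X\rangle\le(\kappa^{-1}+C+o(1))\,|\Delta\xi|^2.$$

On the other hand $\Delta\xi=H\Delta X$, where $H\ge0$ is the mean of $D^2h$ over the segment $[X(x_0),X(x_1)]$. Therefore $|\Delta\xi|^2\le\|H\|\langle\Delta\xi,\Delta X\rangle$. Since $H\to D^2h(X(x_0))$, (i) follows.

(ii) By (7), $\Lambda(\nabla g(y))=Q_B(t(y))$, where $t(y)$ is the distance of $(y,-g(y))$ from the axis. Differentiating at a flat value gives $D^2g\,\nabla\Lambda=0$.

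Since $x_0$ is not critical, $\nabla\Lambda\notin\mathbf t^\perp=\ker D^2f(x_0)$. The matched pair is therefore spanning, and (2) gives the claim. ∎

### 4.4. Proof of Theorem 3(a)

Here $m=d$. Put
$$f(x)=\sum_{i=1}^{d-2}\delta_i\varphi_A(x_i)+\delta_{d-1}\varphi_A\Bigl(\sqrt{x_{d-1}^2+x_d^2}\Bigr).$$
This function is strictly convex, $C^{\sigma+1}$ and $\eta$-Lipschitz.

For $z\in I_\beta^{d-1}$, let $\Gamma_z$ be the circle
$$x_i=1+q_A^{-1}(z_i)\quad(i\le d-2),\qquad |(x_{d-1},x_d)|=1+q_A^{-1}(z_{d-1}).$$
Its image under $\nabla f$ is the circle
$$\xi_i=\delta_i(1+z_i)\quad(i\le d-2),\qquad |(\xi_{d-1},\xi_d)|=\delta_{d-1}(1+z_{d-1}).$$
If $z\in K_\beta^{d-1}$, all the terms involving $\varphi_A''$ in $D^2f$ vanish on $\Gamma_z$. Only the positive angular eigenvalue remains, so $\Gamma_z$ is a $\kappa$-circle for some $\kappa>0$.

Put $\Phi(z)=\max_{\Gamma_z}\ell$. Since $\partial_d\Lambda>0$, this is also the maximum of $\Lambda$ on the disc bounded by $\nabla f(\Gamma_z)$. By (5), translating that disc by $t$ in a positive coordinate direction, or increasing its radius by $t$, increases the maximum by an amount in $[t,2nt]$.

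So Lemma 7 applies. It gives a $\kappa$-circle $\Gamma$ on which the maximum of $\ell$ is
$$c=p\delta-\delta_mz_m.$$
Every digit of $z_m$ can be increased by one. Hence the numbers $c-\delta_m\beta^j$ are flat values, and they increase to $c$.

The function $\ell|_\Gamma$ is analytic, and it is nonconstant by (5). Its critical points are therefore isolated. If $x_0$ is a maximum point, the intermediate value theorem gives noncritical points $x_j\to x_0$ on $\Gamma$ with $\ell(x_j)=c-\delta_m\beta^j$ for large $j$.

If $h$ were $C^2$, Lemma 9 would give $D^2h(X(x_j))=0$ and $D^2h(X(x_0))\ne0$. This contradicts continuity. Since $R$ was arbitrary, (a) is proved. ∎

### 4.5. Proof of Theorem 3(b)

Here $m=d+1$ and $s\ge3$. We start from
$$f_0(x)=\sum_{i=1}^d\delta_i\varphi_A(x_i)$$
and insert $\kappa$-circles at all scales.

A *cube of generation $j$* is a product of $d$ intervals of generation $j$ of $1+K_\lambda$. Let $P_0$ be the cube of generation $0$. For a cube $P$ of generation $j$, let $\pi_P$ be the homothety of ratio $\lambda^{-j}$ that maps $P$ onto $P_0$.

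For each digit $a$ and each $t\in I_\lambda$, we have $q_A(a+\lambda t)=a+\beta q_A(t)$. Hence $f_0-(\lambda\beta)^jf_0\circ\pi_P$ is affine on $P$.

**Step 1: one circle.** Take a closed ball $U$, with centre $o$, inside a product of $d$ gaps of generation $0$ of $1+K_\lambda$. The function $f_0$ is smooth on $U$. We construct $\chi\in C_c^\infty(\operatorname{int}U)$ such that $f_0+\chi$ is strictly convex on $U$ and has a $\kappa_0$-circle $\Gamma_0\subset\operatorname{int}U$.

Put
$$G(x)=\sum_{i\le d-2}x_i^4+\gamma\Bigl(\sqrt{x_{d-1}^2+x_d^2}\Bigr),\qquad \gamma(t)=\frac{t^2}2-\frac{t^4}6+\frac{t^6}{30}.$$
Since $\gamma''=(1-t^2)^2$, the polynomial $G$ is strictly convex. The unit circle in the last two coordinates is a $\gamma'(1)$-circle of $G$.

Let $f_1$ be $f_0$ minus its tangent affine function at $o$. Choose $\zeta>0$ with $f_1\ge4\zeta$ near $\partial U$. Choose $r>0$ with $f_1\le\zeta$ on the ball $\{|x-o|\le2r\}\subset U$. For small $\varepsilon>0$, the function $f_2=2\zeta+\varepsilon G((x-o)/r)$ lies between $2\zeta$ and $3\zeta$ on $U$.

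Replace $f_1$ on $U$ by the regularized maximum
$$\tfrac12\bigl(f_1+f_2+\varrho(f_1-f_2)\bigr),$$
where $\varrho$ is smooth, convex, and equal to $|t|$ for $|t|\ge\zeta$. This operation is convex and nondecreasing in $(f_1,f_2)$, and commutes with adding constants. It therefore preserves strict convexity. The result equals $f_1$ near $\partial U$ and $f_2$ on $\{|x-o|\le2r\}$. Its difference from $f_1$ is the required $\chi$.

**Step 2: the function $f$.** Put
$$f=f_0+\sum_{j\ge0}\ \sum_{P\text{ of generation }j}(\lambda\beta)^j\,\chi\circ\pi_P .$$
The balls $\pi_P^{-1}U$ are disjoint, and $\lambda\beta\le\lambda^{\sigma+1}$. So $f$ is $C^{\sigma+1}$ by the bump principle, and $D^2f\ge0$.

A segment on which $f$ is affine cannot meet the interior of any of these balls. Hence $f=f_0$ on it, which is impossible. Thus $f$ is strictly convex. It is $\eta$-Lipschitz, because it is convex and equals $f_0$ outside a compact set.

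On a cube $P$ of generation $j$, the oscillation of $\nabla f$ is $O(\beta^j)$. The circle $\pi_P^{-1}\Gamma_0$ has radius $\asymp\lambda^j$. By (3), it is a $\kappa_j$-circle with
$$\kappa_j=\kappa_0(\beta/\lambda)^j=\kappa_0\,(2/3)^j\lambda^{(s-2)j}.\tag{8}$$

**Step 3: near-tangencies at every scale.** Fix $R$ and normalize as in §4.3. From now on $j$ is large, and constants do not depend on $j$.

By (5), Lemma 7 applies to
$$\Phi(z)=\Lambda\bigl(\delta_1(1+z_1),\dots,\delta_d(1+z_d)\bigr).$$
It gives a point $x^*\in(1+K_\lambda)^d$ with $\ell(x^*)=p\delta-\delta_mz_m$.

Let $P_j$ be the cube of generation $j$ containing $x^*$, and let $\Gamma_j$ be its circle. Let $x_j$ be a maximum point of $\ell|_{\Gamma_j}$, and put $c_j=\ell(x_j)$. Then $|c_j-\ell(x^*)|\le C\beta^j$.

No digit of $z_m$ is $0$ or $M-1$. So $z_m$ has distance at least $\beta^i$ from the endpoints of its interval of generation $i$. Hence, for some fixed $j_0$, the number $(p\delta-c_j)/\delta_m$ is interior to an interval of generation $j-j_0$ of $K_\beta$.

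All steps of $q_B$ mapped into that interval have generation at least $j-j_0$. By (4) and (6), there is a flat value $c_j'<c_j$ with
$$c_j-c_j'\le C(2^{-n}\beta)^j,\qquad Q_B^{-1}(c_j)-Q_B^{-1}(c_j')\le C(\lambda/2)^j.\tag{9}$$

Parametrize $\Gamma_j$ by the angle $\vartheta$ from $x_j$. The circle $\nabla f(\Gamma_j)$ has radius $\rho_j\asymp\beta^j$. At $\nabla f(x_j)$, the projection of $\nabla\Lambda$ to the plane of this circle points radially outward. By (5) it has length $w_j\ge1$. Therefore
$$\frac{d^2\ell}{d\vartheta^2}=-\rho_jw_j\cos\vartheta+O(\rho_j^2)\le-\frac{\rho_j}3\qquad(|\vartheta|\le1).$$
So $\ell|_{\Gamma_j}$ takes the value $c_j'$ at a noncritical point $x_j'$ whose angle is at most $C2^{-nj/2}\le C2^{-j}$. In particular $|x_j-x_j'|\le C(\lambda/2)^j$.

Put $X_j=X(x_j)$ and $X_j'=X(x_j')$. Since $\omega\circ\nabla f$ is Lipschitz, (7) and (9) give
$$|X_j-X_j'|\le C(\lambda/2)^j.\tag{10}$$

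**Step 4: contradiction.** Suppose $h$ is $C^{k,\alpha}$. The numbers $\kappa_j$ are bounded, so Lemma 9 and (8) give
$$D^2h(X_j')=0,\qquad \|D^2h(X_j)\|\ge C^{-1}(2/3)^j\lambda^{(s-2)j}.\tag{11}$$

Choose a fixed $r_1>0$ such that $x_j+\lambda^jv\in P_j$ for $|v|\le r_1$. On this ball define
$$h_j(v)=\lambda^{-sj}\bigl[h(X_j+\lambda^jv)-h(X_j)-\lambda^j\langle\nabla h(X_j),v\rangle\bigr].$$
Convexity, (1), and the oscillation bound for $\nabla f$ on $P_j$ give
$$0\le h_j\le C\lambda^{-sj}(\lambda\beta)^j\le C.$$

The top-order $C^{k,\alpha}$ seminorms of the $h_j$ are also bounded, because $X_j\to X(x^*)$ and the rescaling preserves that seminorm. By interpolation, the full $C^{k,\alpha}$ norms are bounded.

Since $s\ge3$, the Hessians $D^2h_j$ are uniformly Lipschitz. Scaling back and using (10),
$$\|D^2h(X_j)-D^2h(X_j')\|\le C\,2^{-j}\lambda^{(s-2)j}.$$
This contradicts (11) for large $j$. Since $R$ was arbitrary, (b) is proved. ∎

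## 5. Concluding remarks

**The bound $N-1$ in Theorem 1 is attained by $C^\infty$ bodies when $n\ge3$.** Build $A$ from the single patch $f=\varepsilon G$, and let $\Gamma$ be its unit circle. For small $\varepsilon$, the continuous function $e\mapsto\max_\Gamma\Lambda_e\circ\nabla f$ is nonconstant on $\Omega$. Choose $c$ strictly between two of its values. Build $B$ from a $C^\infty$ function $Q_B$ with a sequence of flat values increasing strictly to $c$.

Lemma 9 and the last two paragraphs of §4.4 apply unchanged. They show that the sum is not $C^2$ whenever this maximum equals $c$. Those rotations separate a connected open subset of $SO(n)$, so they have Hausdorff dimension at least $N-1$.

**What remains open.** For $n\le s<n+1$, we have shown that $C^2$ can always be attained by a rotation and that $C^{k,\alpha}$ sometimes cannot. We have not determined the best Hölder class that can always be attained in this range.
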